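\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ip}{\mathcal{I}_p}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title[The even Minkowski problem for negative $p$]{The even Minkowski problem of $p$-affine dual curvature measures for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-affine dual curvature measure of Lin and Wu is the first variation of the volume of the $L_p$ intersection body. We solve its even Minkowski problem for every $p<0$ in all sufficiently high dimensions, and for $-c<p<0$ in every dimension, where $c>0$ is an absolute constant. In these cases a non-zero even finite measure is the $p$-affine dual curvature measure of an origin-symmetric convex body if and only if it satisfies the subspace concentration condition. The main step is a sharp concentration inequality, in which equality holds only for direct sums.
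\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the unit sphere are produced by a given geometric construction on convex bodies. For the surface area measure the answer is due to Minkowski, Aleksandrov and Fenchel-Jessen; see \cite{Sch}. Lutwak \cite{Lut} posed the $L_p$ version, whose case $p=0$ concerns the cone-volume measure. B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ} proved that a non-zero even finite Borel measure $\mu$ on $S^{n-1}$ is the cone-volume measure of an origin-symmetric convex body exactly when it satisfies the {\it subspace concentration condition}. This means that
\begin{equation}\label{scc}
\frac{\mu(\xi\cap S^{n-1})}{\mu(S^{n-1})}\le\frac{\dim\xi}{n}
\end{equation}
for every subspace $\xi$ with $0<\dim\xi<n$, and that in case of equality $\mu$ is concentrated on $\xi\cup\xi'$ for some subspace $\xi'$ complementary to $\xi$.

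In the dual theory, Huang-Lutwak-Yang-Zhang \cite{HLYZ} introduced the dual curvature measures, and Cai-Leng-Wu-Xi \cite{CLWX} found affine counterparts of them; see Jin-Zhang \cite{JZ} for data that are not even. Lin-Wu \cite{LW} then constructed a family of affine measures indexed by $p\in(-\infty,0)\cup(0,1)$. The {\it $L_p$ intersection body} $\mathrm I_pK$ has radial function
$$
\rho_{\mathrm I_pK}(y)=\Big(\frac{1-p}{2}\int_K|x\cdot y|^{-p}dx\Big)^{1/p}.
$$
For $p\le-1$ it is a dilate of the polar centroid body of Lutwak-Zhang \cite{LZ}. For $p=-2$ its volume is a constant multiple of the reciprocal of the inertia volume studied by Li-Wan-Zhang \cite{LWZ}, when $K$ is origin-symmetric. Differentiating $V(\mathrm I_pK)$ along logarithmic Wulff shapes gives, up to sign, the {\it $p$-affine dual curvature measure}
\begin{equation}\label{def}
\Ip(K,\eta)=\frac{n-p}{|p|}\int_{\boldsymbol\alpha_K^*(\eta)}\rho_K(v)^{n-p}\rho_{\mathrm I_p(\mathrm I_pK)}(v)^p\,dv ,
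\end{equation}
where $\boldsymbol\alpha_K^*(\eta)$ is the set of directions of the boundary points having an outer normal in $\eta$.

\medskip
\noindent{\bf Even Minkowski problem for $\Ip(K,\cdot)$.} Characterize the measures $\Ip(K,\cdot)$ as $K$ ranges over the origin-symmetric convex bodies in $\R^n$.
\medskip

Lin-Wu proved that strict inequality in \eqref{scc} is sufficient. For $0<p<1$ they obtained the necessary bound $\dim\xi/(n-p)$, and for $p<0$ they gave no necessary condition. Our main theorem is a necessary and sufficient condition for negative $p$.

\begin{theorem}\label{T1}
There are $p_n\in[-\infty,0)$, $n\ge2$, with $p_2=-\infty$ and $p_n\to-\infty$ as $n\to\infty$, such that the following holds whenever $p_n<p<0$. A non-zero even finite Borel measure on $S^{n-1}$ equals $\Ip(K,\cdot)$ for some origin-symmetric convex body $K$ if and only if it satisfies the subspace concentration condition.
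\end{theorem}

Thus each negative $p$ is covered in all but finitely many dimensions, and an interval $(-c,0)$ is covered in all dimensions. Sufficiency needs no restriction on $n$ or $p$. It follows by combining the variational method of \cite{LW} with the decomposition used in \cite{BLYZ}.

\begin{theorem}\label{T2}
Let $n\ge2$ and $p<0$. Every non-zero even finite Borel measure on $S^{n-1}$ satisfying the subspace concentration condition equals $\Ip(K,\cdot)$ for some origin-symmetric convex body $K$.
\end{theorem}

The difficulty lies in necessity. Henk-Linke \cite{HL} and B\"or\"oczky-Henk \cite{BH} proved \eqref{scc} for cone-volume measures of centered bodies by means of the divergence theorem. B\"or\"oczky-Henk-Pollehn \cite{BHP} treated dual curvature measures by comparing parallel sections, and this is the method followed in \cite{LW}. It requires a weight that decreases away from the origin. For $p<0$ the weight in \eqref{def} increases, and such weights can destroy \eqref{scc}. For the weight $|x|^2$, Henk-Pollehn \cite{HP} showed that the optimal bound is $(\dim\xi+2)/(n+2)$. The case $p=-2$ of the next theorem says that, in high dimensions, this bound drops to $\dim\xi/n$ once the body is put in isotropic position.

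\begin{theorem}\label{T3}
The numbers $p_n$ can be chosen so that the following holds for $p_n<p<0$. If $K\subset\R^n$ is an origin-symmetric convex body and $0<\dim\xi<n$, then
\begin{equation}\label{main}
\frac{\Ip(K,\xi\cap S^{n-1})}{\Ip(K,S^{n-1})}\le\frac{\dim\xi}{n}.
\end{equation}
Equality holds if and only if $K$ is the Minkowski sum of $K\cap\xi^\perp$ and a compact convex set lying in a subspace complementary to $\xi^\perp$.
\end{theorem}

The proof uses the fact that $K$ minimizes the integral of its own weight among all its linear images of the same volume. We compare $K$ with one particular image, obtained by reflecting each section parallel to $\xi^\perp$ in a suitable point. This cancels the first order term in the transport from a section to its reflection. The second order remainder is then absorbed by the Brunn-Minkowski deficit of the section. The control of a transport map by this deficit follows Figalli-Maggi-Pratelli \cite{FMP} and Eldan-Klartag \cite{EK}, and the use of one-sided moments goes back to Hadwiger \cite{Had} and Berck \cite{Ber}.

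The proof gives no useful rate for $p_n\to-\infty$. For $n\ge3$ and $p\le p_n$ we prove \eqref{main} only for hyperplanes (Proposition \ref{P1}), so necessity remains open in that range.

\section{Preliminaries}

General references are \cite{Sch} for convex bodies and \cite{BGVV} for log-concave measures. Throughout, $n\ge2$ and
$$q=-p,\qquad 0<q\le Q,$$
where $Q\ge1$ is fixed. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $Q$, which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Convex bodies}
We write $\mathcal K_e^n$ for the class of origin-symmetric convex bodies, $B^n$ for the unit ball, $h_K$ for the support function and $\nu_K$ for the outer unit normal. The $m$-dimensional volume is $V_m$, and $V=V_n$. For convex bodies $L,L_0\subset\R^m$ and a continuous function $\omega$,
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0^+}\int_{(1-t)L+tL_0}\omega=\int_{\partial L}\omega\,(h_{L_0}-h_L)(\nu_L)\,d\Hh^{m-1}.
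\end{equation}

\subsection{Log-concave measures}
A probability measure is {\it isotropic} if it has mean zero and covariance matrix $I$. Probabilistic terms applied to a convex body refer to its uniform distribution. An isotropic convex body in $\R^d$ lies between $B^d$ and $(d+1)B^d$. A log-concave density $f$ on $\R$ with standard deviation $\varsigma$ satisfies
\begin{equation}\label{oneD}
12^{-1/2}\le\varsigma\sup f\le1.
\end{equation}
Let $\tau$ be a log-concave probability measure with a density on $\R^d$, and let $\tau^+$ denote its Minkowski boundary measure. We use the following results.
\begin{enumerate}
\item[(F1)] The $L^r(\tau)$ norms of a seminorm, $0<r\le4Q$, are comparable up to a factor $C$; see \cite{BGVV,Gue}.
\item[(F2)] The density of $\tau$ is at most $C^d(\det\Cov\tau)^{-1/2}$ (Klartag-Lehec \cite{KL}).
\item[(F3)] If $\tau(A)\le1/2$, then $\tau(A)\le C\sqrt{\log(2d)\|\Cov\tau\|}\;\tau^+(A)$ (Klartag \cite{Kla}).
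\item[(F4)] If $\tau$ is supported in $rB^d$, then $2r\,\tau^+(A)\ge\tau(A)\log(1/\tau(A))$ (Bobkov \cite{Bob}).
\item[(F5)] If $A$ is convex and origin-symmetric and $t\ge1$, then $1-\tau(tA)\le(1-\tau(A))^{(t+1)/2}$ (Lov\'asz-Simonovits \cite{LS}, Gu\'edon \cite{Gue}).
\end{enumerate}

\subsection{The $p$-affine dual curvature measure}
For $K\in\mathcal K_e^n$, we call any positive multiple of
$$w(x)=\int_{\mathrm I_pK}|x\cdot y|^q\,dy$$
the {\it weight} of $K$. It is even and homogeneous of degree $q$. By \eqref{def},
\begin{equation}\label{bdry}
\frac{\Ip(K,\eta)}{\Ip(K,S^{n-1})}=\frac1{W}\int_{\nu_K^{-1}(\eta)}w(x)\,x\cdot\nu_K\,d\Hh^{n-1},\qquad W=(n+q)\int_Kw.
\end{equation}
By \cite[Section 4]{LW}, for $\varphi\in\operatorname{SL}(n)$ the measure $\Ip(\varphi K,\cdot)$ is the image of $\Ip(K,\cdot)$ under $u\mapsto\varphi^{-t}u/|\varphi^{-t}u|$. Dilating $K$ multiplies the measure by a constant. Hence Theorems \ref{T1}--\ref{T3} are unaffected by linear changes of coordinates.

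\section{Affine extremality and regularity of the weight}

\begin{lemma}\label{Lmin}
Let $K\in\mathcal K_e^n$ have weight $w$. If $|\det\varphi|=1$, then $\int_{\varphi K}w\ge\int_Kw$. Consequently, for every $n\times n$ matrix $A$,
\begin{equation}\label{iso}
\int_{\partial K}w(x)\,Ax\cdot\nu_K\,d\Hh^{n-1}=\frac{\operatorname{tr}A}{n}\,W.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\mathrm I_pK$. By Fubini's theorem, $\int_{\varphi K}w$ is a fixed multiple of $\int_{\varphi^tZ}\rho_Z^{-q}$. Since $Z=\{\rho_Z^{-q}\le1\}$, it minimizes the integral of $\rho_Z^{-q}$ among sets of volume $V(Z)$. Differentiating along $\varphi=e^{tA}$ gives \eqref{iso} when $\operatorname{tr}A=0$. The case $A=I$ is the divergence theorem.
\end{proof}

\begin{proposition}\label{P1}
If $\dim\xi=n-1$, the conclusion of Theorem \ref{T3} holds for all $p<0$.
\end{proposition}

\begin{proof}
Take $e\in\partial K\cap\xi^\perp$, and take $e^*$ with $e^*\cdot e=1$ and $|e^*\cdot x|\le1$ on $K$. By \eqref{iso},
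$$
\frac Wn=\int_{\partial K}w\,(e^*\cdot x)(e\cdot\nu_K)\,d\Hh^{n-1}\le\int_{\{\nu_K\notin\xi\}}w\,h_K(\nu_K)\,d\Hh^{n-1},
$$
which is \eqref{main}. If equality holds, then $|e^*\cdot x|=1$ at almost every $x\in\partial K$ with $\nu_K\notin\xi$. So almost all normals lie in $\xi\cup\R e^*$, and $K=[-e,e]+K\cap(e^*)^\perp$. Conversely, a body of this form gives equality.
\end{proof}

The last assertion of the next lemma is a quantitative form of Berck's convexity theorem \cite{Ber}. We write $\delta_v^2f(y)=f(y+v)+f(y-v)-2f(y)$.

\begin{lemma}\label{Lplane}
Let $\tau$ be an even isotropic log-concave measure on $\R^n$. Put $N(y)=\int|x\cdot y|^qd\tau(x)$ and $H=N^{2/q}$. For $|y|=1$ and $0<|v|\le1/2$,
\begin{equation}\label{Nest}
H(y)\asymp1,\qquad|\nabla N(y)|\le Cq,\qquad|\delta_v^2N(y)|\le C|v|^2\min\{1,q\log(1/|v|)\}.
\end{equation}
Moreover, $H(y)-c|y|^2$ is convex on $\R^n$.
\end{lemma}

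\begin{proof}
The first estimate is (F1). For the rest it suffices to restrict $N$ to two-dimensional subspaces, so let $n=2$ and let $f$ be the density of $\tau$. By Ball's theorem \cite{Ball}, the formula $\rho_P(u)^{2+q}=(2+q)\int_0^\infty f(ru)r^{1+q}dr$ defines a convex body $P$. It satisfies $cB^2\subset P\subset CB^2$ because $\tau$ is isotropic, and $N(y)=\int_P|x\cdot y|^qdx$.

On the unit circle, $N=\kappa*\varpi$, where $\kappa=|\cos|^q$ and $\varpi=\rho_P^{2+q}/(2+q)$ is $C$-Lipschitz. Thus $N$ is $C^2$ there and $N'=(\kappa-1)*\varpi'$. Direct integration gives
$$
\|\kappa-1\|_{L^1}\le Cq,\qquad\|\kappa(\cdot+t)-\kappa\|_{L^1}\le Ct\min\{1,q\log(1/t)\}\quad(0<t\le1/2).
$$
The derivatives of the radial factor $|y|^q$ are $O(q)$ near the circle, so \eqref{Nest} follows.

Now let $y,v$ be unit vectors with $\partial_vN(y)=0$. Since $\partial_yN(y)\ge cq$ and $|\nabla N(y)|\le Cq$, the angle between $y$ and $\pm v$ is at least $c$. Hence $P$ still lies between two fixed discs in the coordinates $r=x\cdot y$, $t=x\cdot v$. In these coordinates $N(y+av)=J\int_P|r+at|^q\,dr\,dt$ with $J\asymp1$. Let $(\nu_r,\nu_t)$ be the outer normal of $P$ and $[r]=|r|^{q-1}\operatorname{sgn}r$. Integration by parts in $t$ and in $r$, respectively, gives
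$$
0=\partial_vN(y)=\frac{qJ}2\int_{\partial P}t^2[r]\,\nu_t\,d\Hh^1,\qquad
\partial_v^2N(y)=qJ\int_{\partial P}t^2[r]\,\nu_r\,d\Hh^1.
$$
Choose $e=(1,e_2)$ parallel to supporting lines at the two points of $\partial P$ with $r=0$. Then $|e|\le C$, and $r\,(e\cdot\nu)\ge0$ on $\partial P$ by convexity. Combining the two identities,
$$
\partial_v^2N(y)=qJ\int_{\partial P}t^2|r|^{q-1}|e\cdot\nu|\,d\Hh^1\ge cq.
$$
The last step holds because $\int_{\partial P}|e\cdot\nu|\ge c$, while the part of $\partial P$ where $\min\{|r|,|t|\}\le\varepsilon$ has length at most $C\varepsilon$. Therefore $\partial_v^2H\ge c$ at $y$. By homogeneity $\partial_y^2H=2H$ and $\partial_y\partial_vH=0$ there, so $D^2H\ge cI$.
\end{proof}

\begin{lemma}\label{Lw}
Let $K\in\mathcal K_e^n$ be isotropic. Its weight is locally $C^{1,1}$ away from the origin, and can be normalized so that
\begin{equation}\label{west}
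w\asymp|x|^q,\qquad|\nabla w|\le C|x|^{q-1},\qquad|x||\nabla w|+|x|^2\|D^2w\|\le\Lambda|x|^q.
\end{equation}
One may take $\Lambda=C\log n$. One may also take $\Lambda=C_nq$, where $C_n$ depends only on $n$ and $Q$.
\end{lemma}

\begin{proof}
Let $H$ be the function of Lemma \ref{Lplane} for the uniform measure on $K$. Let $\pi$ be the log-concave probability density proportional to $e^{-H/2}$. Its level sets are dilates of $\mathrm I_pK$, so we may take $w(x)=\int|x\cdot y|^q\pi(y)dy$. We claim that $\Sigma=\Cov\pi$ satisfies
\begin{equation}\label{Sigma}
\frac c\lambda I\le\Sigma\le CI,\qquad\lambda=\min\{1+1/q,\ \log(en)\}.
\end{equation}
The upper bound follows from $D^2H\ge cI$ and the Brascamp-Lieb variance inequality. For the lower bound, \eqref{Nest} and homogeneity give, for all $y$ and $v\ne0$,
$$\delta_v^2H(y)\le C|v|^2\min\{1+1/q,\ \log(e+|y|/|v|)\}.$$
Take $|v|^2=c/\lambda$ with $c$ small. Since $\int|y|\pi\le C\sqrt n$, Jensen's inequality yields
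$$
\frac12\le\int e^{-\delta_v^2H/4}\pi=\int\sqrt{\pi(y+v)\pi(y-v)}\,dy\le\frac{2\sqrt{\Sigma v\cdot v}}{|v|^2}.
$$
For the last step, split the integral at $y\cdot v=0$ and use the Cauchy-Schwarz and Chebyshev inequalities. This proves \eqref{Sigma}.

Now $w(x)=N_1(\Sigma^{1/2}x)$, where $N_1$ is the function of Lemma \ref{Lplane} for the isotropic image of $\pi$. Since $\lambda^q\le e$, we get $w\asymp|x|^q$, $|\nabla w|\le Cq\sqrt\lambda\,|x|^{q-1}$ and $\|D^2w\|\le C\lambda|x|^{q-2}$. This gives \eqref{west} with $\Lambda=C\log n$.

It remains to show $\|D^2w\|\le C_nq$ on the sphere. There $|\delta_v^2H|\le C|v|^{3/2}$ for $|v|\le1/2$, so $H$ is bounded in $C^{1,1/2}$ independently of $q$. On a great circle write $w=\kappa*\varpi$ as in Lemma \ref{Lplane}, using the planar marginal of $\pi$. Then $\|\varpi'\|_{C^{1/2}}\le C_n$. In $w''=\kappa'*\varpi'$ we may subtract from $\varpi'$ its value at the zeros of $\kappa$, because $\int\kappa'=0$. Hence $|w''|\le C_nq\int_0^{2\pi}|\cos t|^{q-1/2}dt\le C_nq$.
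\end{proof}

\section{The Minkowski problem via maximization}

\noindent{\bf Proof of Theorem \ref{T2}.}
By homogeneity we may assume $\mu(S^{n-1})=1$. The functional $F(K)=V(\mathrm I_pK)^{p/(n-p)}$ is continuous and increasing on $\mathcal K_e^n$, and $F(\varphi K)=|\det\varphi|F(K)$. By John's theorem, $F/V$ is bounded. According to \cite[Section 6]{LW}, if
$$\Phi(K)=\frac1n\log F(K)-\int_{S^{n-1}}\log h_K\,d\mu$$
attains its maximum on $\mathcal K_e^n$, then a dilate of the maximizer solves the problem.

If equality holds in \eqref{scc} for $\xi$, then $\mu|_\xi$ satisfies the subspace concentration condition in $\xi$. Indeed, for an equality subspace $\zeta\subset\xi$ with complement $\zeta'$, one uses the complement $\zeta'\cap\xi$. By induction, $\R^n=\xi_1\oplus\dots\oplus\xi_l$, where $\mu(\xi_j)=\dim\xi_j/n$ and the normalized restriction $\mu_j$ of $\mu$ to $\xi_j$ satisfies \eqref{scc} strictly in $\xi_j$. After a linear change of coordinates the $\xi_j$ are orthogonal.

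Let $K_j$ be the orthogonal projection of $K$ onto $\xi_j$. Replacing $K$ by $K_1+\dots+K_l\supset K$ does not decrease $\Phi$, and dilating one summand does not change it. So we only consider sums whose summands have circumradius $1$.

Fix $j$ and put $d=\dim\xi_j$. Let the John ellipsoid of $K_j$ have semi-axes $a_1\le\dots\le a_d$ along $e_1,\dots,e_d$. Put
$$\Omega_i=\{u\in\xi_j\cap S^{n-1}:|u\cdot e_r|\le\varepsilon\text{ for all }r>i\}.$$
By strictness and compactness there is $\varepsilon>0$, independent of the basis, with $\Omega_0=\emptyset$ and $\mu_j(\Omega_i)\le i/d-\varepsilon$ for $0<i<d$. On $\Omega_i\setminus\Omega_{i-1}$ we have $h_{K_j}\ge\varepsilon a_i$. Summation by parts, as in \cite{BLYZ}, gives
$$
\int\log h_{K_j}\,d\mu_j\ge\log\varepsilon+\frac1d\log(a_1\cdots a_d)+\varepsilon\log\frac{a_d}{a_1}.
$$
Multiply by $d/n$ and add over $j$. Since $F/V$ is bounded, all the ratios $a_d/a_1$ stay bounded along a maximizing sequence. The Blaschke selection theorem provides a maximizer in $\mathcal K_e^n$. \qed

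\section{Transport between a convex body and its reflection}

In this section $L,L_0\subset\R^m$ are convex bodies with
$$L_0=-L_0,\qquad\tfrac12(L-L)\subset L_0,\qquad U=\log\frac{V_m(L_0)}{V_m(L)}.$$
The Brunn-Minkowski inequality gives $U\ge0$. We write $\Pp$ and $\E$ for the uniform probability and expectation on $L$, and $\sd_L(\theta)$ for the standard deviation of $z\cdot\theta$ on $L$. Put $\Psi(t)=\min\{t,t^2\}$.

\begin{lemma}\label{Lcov}
For every unit vector $\theta$, $\ ce^{-U}\sd_{L_0}(\theta)\le\sd_L(\theta)\le Ce^{U/2}\sd_{L_0}(\theta)$.
\end{lemma}

\begin{proof}
By the Brunn-Minkowski inequality, no section of $L$ orthogonal to $\theta$ has larger volume than $L_0\cap\theta^\perp$. The left inequality follows from \eqref{oneD}. Let $A_+$ and $A_-$ be the upper and lower caps of $L$ in direction $\theta$ with probability $1/4$. By \eqref{oneD} their distance is at least $\sd_L(\theta)/2$. So $\frac12(A_+-A_-)\subset L_0$ has volume at least $V_m(L)/4$ and lies in $\{z\cdot\theta\ge\sd_L(\theta)/4\}$. Chebyshev's inequality on $L_0$ gives the right inequality.
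\end{proof}

Let $T:L\to-L$ be the Brenier map \cite{Bre}. It is smooth in the interior of $L$ \cite{Caf}, and $DT$ is symmetric and positive definite with determinant $1$. Put $X(z)=T(z)-z$. If $\lambda_i$ are the eigenvalues of $DT$, then
\begin{equation}\label{div}
\operatorname{div}X=\sum_i(\lambda_i-1-\log\lambda_i)\ge c\,\Psi(|DX|),
\end{equation}
where $|DX|$ is the Hilbert-Schmidt norm. Uniqueness of the Brenier map gives $T^{-1}(z)=-T(-z)$. Therefore
\begin{equation}\label{inv}
z\mapsto-T(z)\ \text{ preserves }\Pp,\qquad X(-T(z))=X(z).
\end{equation}
For Lipschitz functions $\omega$ define
\begin{equation}\label{dG}
d(\omega)=\frac1{V_m(L)}\int_{\partial L}\omega\,(h_{L_0}-h_L)(\nu_L)\,d\Hh^{m-1},\qquad G(\omega)=2d(\omega)-\E\,\nabla\omega\cdot X.
\end{equation}

\begin{lemma}\label{LG}
The functional $G$ is a positive measure on $L$, and $G\ge c\,\Psi(|DX|)\,\Pp$. Its total mass $g$ satisfies $2U\le g\le2m^2(e^U-1)$.
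\end{lemma}

\begin{proof}
Let $\omega\ge0$. Apply the divergence theorem to $\omega X$ on homothetic copies of $L$ that increase to its interior. Since $T$ takes values in $-L$ and $h_{-L}-h_L\le2(h_{L_0}-h_L)$, we obtain $\E(\omega\operatorname{div}X+\nabla\omega\cdot X)\le2d(\omega)$. Together with \eqref{div} this proves the first assertion.

By \eqref{var}, $g=2\phi'(0)$, where $\phi(t)=V_m((1-t)L+tL_0)/V_m(L)$. Log-concavity of $\phi$ gives $\phi'(0)\ge U$ and $\phi\ge1$ on $[0,1]$. The central symmetral of $(1-t)L+tL_0$ lies in $L_0$, so $\phi\le e^U$. As $\phi$ is a polynomial of degree at most $m$, Markov's inequality for polynomials gives $\phi'(0)\le m^2(e^U-1)$.
\end{proof}

\begin{lemma}\label{LX}
Suppose that $U\le M_1$, that $\Cov L$ and $\Cov L_0$ lie between $M_1^{-1}I$ and $M_1I$, and that $|\E z|\le M_1U^{3/4}$. Then, with constants depending only on $Q$ and $M_1$,
\begin{equation}\label{Xa}
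\E|X|^2\le Cm^4U.
\end{equation}
If in addition $m\ge m_0(Q,M_1)$, $b\ge1$ and $\varrho(z)=(b^2+|z|^2)^{1/2}$, then
\begin{equation}\label{Xb}
\E\,\varrho^q\,\Psi(|X|/\varrho)\le C\sqrt{\frac{\log m}m}\;G(\varrho^q).
\end{equation}
\end{lemma}

\begin{proof}
Both $L$ and $L_0$ lie in $CmB^m$. Put $\psi=\sqrt{\log(2m)}$. Let $a$ be a median of $|X|$, and let $h=(|X|-a)_+$. By (F3) and the coarea formula,
\begin{equation}\label{cheeger}
\E f\le C\psi\,\E|\nabla f|\qquad\text{if }f\ge0\text{ and }\Pp(f>0)\le1/2.
\end{equation}
This implies $\E|f-\E f|\le C\psi\,\E|\nabla f|$ for all $f$. Taking $f=X\cdot\theta$ and averaging over a standard Gaussian vector $\theta$, we get $\E|X-\E X|\le C\psi\,\E|DX|$. Since $\E X=-2\E z$ and $a\le2\E|X|$,
\begin{equation}\label{med}
a\le CU^{3/4}+C\psi\,\E|DX|,\qquad a\le C\sqrt m.
\end{equation}

We use $t\le\sqrt{\Psi(t)}+\Psi(t)$ and Lemma \ref{LG}. They give $a\le C\psi(\sqrt g+g)$, and hence $a^2\le Cmg$. Likewise, \eqref{cheeger} for $f=h^2$ gives $\E h^2\le C\psi(\sqrt{g\,\E h^2}+mg)$. Thus $\E|X|^2\le Cm^2g\le Cm^4U$, which is \eqref{Xa}.

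The proof of \eqref{Xb} has three steps. The first two deal with the region near the origin, where $\varrho^q$ is much smaller than its average.

{\it Step 1.} By (F2), there is a ball $\Omega=c\sqrt m\,B^m$ with $V_m(2\Omega)\le e^{-2m}V_m(L)$. We claim that, for large $m$,
\begin{equation}\label{near}
\Pp(\Omega)\le e^{-m},\qquad g_1:=G(\Omega)\le e^{-m}.
\end{equation}
Only the second bound needs proof. In \eqref{dG} take a $1$-Lipschitz $\omega$ with $1_\Omega\le\omega\le1_{2\Omega}$. By convexity, the area of $\partial L\cap2\Omega$ is at most that of $\partial(2\Omega)$. Since $|X|$ and $|h_{L_0}-h_L|$ are at most $Cm$, we get $g_1\le Cm^2e^{-2m}$.

{\it Step 2.} For $f$ as in \eqref{cheeger}, we claim that
\begin{equation}\label{hardy}
\E(f/\varrho)\le C\psi m^{-1/2}\,\E|\nabla f|.
\end{equation}
The contribution of $L\setminus\Omega$ is bounded by \eqref{cheeger}. Choose $L'=L\cap C\sqrt m\,B^m\supset L\cap\Omega$ with $\Pp(L')\ge3/4$, and let $\tau$ be uniform on $L'$. For $t>0$, the set $A=\{f>t\}$ has $v=\tau(A)\le2/3$. By (F4),
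$$
\Pp(A\cap\Omega)\le\min\{v,e^{-m}\}\le\frac Cm\,v\log\frac1v\le\frac C{\sqrt m}\,\tau^+(A).
$$
Integrating over $t$ and using $\varrho\ge1$ proves \eqref{hardy}.

Apply \eqref{hardy} to $f=\varrho^{q+1}\Psi(h/\varrho)$. Since $|\nabla\varrho|\le1$ and $\Psi'(t)t'\le2\Psi(t)+2\Psi(t')$ for $t,t'\ge0$,
$$|\nabla f|\le C\varrho^q\big(\Psi(h/\varrho)+\Psi(|DX|)\big).$$
For large $m$ the first term is absorbed on the left side. Lemma \ref{LG} then gives
\begin{equation}\label{hpart}
\E\,\varrho^q\Psi(h/\varrho)\le C\psi m^{-1/2}\,G(\varrho^q).
\end{equation}

{\it Step 3.} Put $\varrho_0=(b^2+m)^{1/2}$, $g_2=g-g_1$ and $\gamma=g_2+m^{-q/2}g_1$. We have $\varrho\ge c\varrho_0$ outside $\Omega$, and $\varrho\ge\varrho_0/\sqrt{m+1}$ everywhere. Hence
$$G(\varrho^q)\ge c\varrho_0^q\gamma,\qquad\E\varrho^{q-2}\le C\varrho_0^{q-2},$$
where the second bound uses (F1) if $q\ge2$ and \eqref{near} if $q<2$. By \eqref{near} and Lemma \ref{LG},
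$$
\E|DX|\le C\big(\sqrt{g_2}+g_2+\sqrt{e^{-m}g_1}+g_1\big)\le C(\sqrt\gamma+\gamma),\qquad U^{3/2}\le C(g_2+g_1^{3/2})\le C\gamma.
$$
The two bounds in \eqref{med} now give $a^2\le C\psi\sqrt m\,\gamma$. Therefore
$$a^2\,\E\varrho^{q-2}\le C\psi m^{-1/2}\,G(\varrho^q).$$
Since $\Psi(|X|/\varrho)\le4\Psi(h/\varrho)+4a^2/\varrho^2$, this and \eqref{hpart} prove \eqref{Xb}.
\end{proof}

\section{Necessity of the subspace concentration condition}

Let $K\in\mathcal K_e^n$ be isotropic, with weight $w$ as in Lemma \ref{Lw}. Fix $\xi$ with $0<k=\dim\xi<n$, and put $m=n-k$. Let $D$ be the relative interior of the projection of $K$ onto $\xi$, and let $\sigma$ be the marginal on $\xi$ of the uniform distribution on $K$. Given a linear map $S:\xi\to\xi^\perp$, define for $s\in D$
$$
L_s=\{z\in\xi^\perp:s+Ss+z\in K\},\qquad w_s(z)=w(s+Ss+z),\qquad U(s)=\log\frac{V_m(L_0)}{V_m(L_s)}.
$$
The function $U$ is even, convex, nonnegative and independent of $S$. We have $L_{-s}=-L_s$ and $\frac12(L_s-L_s)\subset L_0=K\cap\xi^\perp$. So Section 5 applies to the pair $L_s,L_0$, and we write $\E_s$, $d_s$, $G_s$ for the objects defined there.

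By \eqref{bdry} and \eqref{iso}, applied to the map $s+z\mapsto s+Ss$ of trace $k$,
\begin{equation}\label{Delta}
\Delta:=\frac W{V(K)}\Big(\frac kn-\frac{\Ip(K,\xi\cap S^{n-1})}{\Ip(K,S^{n-1})}\Big)=\frac1{V(K)}\int_{\{\nu_K\notin\xi\}}w\,(s+Ss)\cdot\nu_K\,d\Hh^{n-1}.
\end{equation}
In particular, the right side does not depend on $S$.

\begin{lemma}\label{Lfib}
There are linear functionals $e_s$ such that $\Delta=\int e_s(w_s)\,d\sigma(s)$ and, for almost every $s$, the difference $e_s-d_s$ is a positive measure on $\partial L_s$ and $e_s(1)=s\cdot\nabla U(s)$. Moreover, for $s\ne0$,
\begin{equation}\label{far}
d_s(w_s)\ge\big(U(s)-C(1+\|S\|)\big)\,\E_sw_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu'$ be the component of $\nu_K$ in $\xi^\perp$. At the boundary point $s+Ss+z$ put $\beta=(s+Ss)\cdot\nu_K/|\nu'|$, and define
$$e_s(\omega)=\frac1{V_m(L_s)}\int_{\partial L_s}\omega\beta\,d\Hh^{m-1}.$$
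The projection $\partial K\to\xi$ has Jacobian $|\nu'|$, so the coarea formula turns \eqref{Delta} into the stated formula for $\Delta$. The outer normal of $L_s$ is $u=\nu'/|\nu'|$, and $L_0\subset K$ gives $h_{L_0}(u)\le\beta+h_{L_s}(u)$. Hence $e_s-d_s$ is positive. Applying the divergence theorem on $K$ to $\chi(s)(s+Ss)$, for all $\chi\in C_c^\infty(D)$, gives $e_s(1)=s\cdot\nabla U$ almost everywhere.

For \eqref{far}, put $A_t=(1-t)(s+Ss+L_s)+tL_0$ and fix $y$. By Pr\'ekopa's theorem, $\phi(t)=\int_{A_t}(x\cdot y)_+^q\,d\Hh^m$ is log-concave. At least half of $L_0$ lies in $\{x\cdot y\ge0\}$. So for $r>0$ the Brunn-Minkowski inequality gives
$$
V_m\big(A_{1/2}\cap\{x\cdot y>r/2\}\big)\ge\sqrt{e^{U(s)}/2}\;V_m\big(A_0\cap\{x\cdot y>r\}\big).
$$
Hence $\phi(1/2)\ge2^{-q-1/2}e^{U(s)/2}\phi(0)$, and so $\phi(t)\ge e^{t(U(s)-2q-1)}\phi(0)$ for $0\le t\le1/2$. Integrate this over $y\in\mathrm I_pK$ and then differentiate at $t=0$ using \eqref{var}. The result is
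$$d_s(w_s)-\E_s\big[(s+Ss)\cdot\nabla w\big]\ge(U(s)-2q-1)\,\E_sw_s.$$
Since $|\nabla w|\le Cw/|x|$ and $|s|\le|x|$, this proves \eqref{far}.
\end{proof}

The next lemma chooses $S$ so that all the large sections are nearly centered.

\begin{lemma}\label{Lcen}
There is a linear map $S$ such that, for all $s\in D$ and all unit vectors $\theta\in\xi^\perp$,
\begin{equation}\label{cen}
|\E_s\,z\cdot\theta|\le Ce^{U(s)}U(s)^{3/4}\sd_{L_0}(\theta).
\end{equation}
\end{lemma}

\begin{proof}
The proof does not use isotropy. Suppose first that $K$ is smooth. Choose $S$ so that $s\mapsto\E_sz$ has derivative zero at the origin. The function $f(s)=\int_{L_s}(z\cdot\theta)_+dz$ is log-concave by Pr\'ekopa's theorem, and
$$f(s)-f(-s)=V_m(L_s)\,\E_s\,z\cdot\theta=o(|s|).$$
Thus $\nabla f(0)=0$, and $f\le f(0)$. It follows that
\begin{equation}\label{ff}
V_m(L_s)\,|\E_s\,z\cdot\theta|\le2f(0)-f(s)-f(-s)=\int_{L_0}|z\cdot\theta|\,dz-\int_{L_s}|z\cdot\theta|\,dz.
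\end{equation}
The map $z\mapsto\frac12(z+Tz)$ sends the interior of $L_s$ injectively into $L_0$, with Jacobian at least $1$. So it pushes Lebesgue measure to a density $0\le\chi\le1_{L_0}$ of total mass $V_m(L_s)$. By the triangle inequality, $\int|z\cdot\theta|\chi\le\int_{L_s}|z\cdot\theta|$. By H\"older's inequality and (F1), the right side of \eqref{ff} is therefore at most
$$\int_{L_0}|z\cdot\theta|(1-\chi)\,dz\le CV_m(L_0)(1-e^{-U(s)})^{3/4}\sd_{L_0}(\theta).$$
This proves \eqref{cen}.

A general $K$ is a limit of smooth origin-symmetric bodies. Inequality \eqref{cen} near $s=0$ shows that the corresponding maps $S$ are bounded, and any limit point of them satisfies \eqref{cen}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
The case $n=2$ is Proposition \ref{P1}. To obtain numbers $p_n<0$ with $p_n\to-\infty$, it suffices to prove the theorem under each of the following assumptions:
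\begin{enumerate}
\item[(A)] $n$ is fixed, $Q=1$, and $q$ is sufficiently small;
\item[(B)] $Q$ is fixed, $0<q\le Q$, and $n\ge n_0(Q)$.
\end{enumerate}
If $K$ is a direct sum as in the statement, then for a suitable $S$ the integrand in \eqref{Delta} vanishes almost everywhere, and $\Delta=0$. It remains to assume $\Delta\le0$ and to prove that $K$ is such a sum.

{\it Step 1. The central section is nearly isotropic.} Lemma \ref{Lfib} with $S=0$ gives $\int_KUw\le C\int_Kw$. So at least half of $\int_Kw$ comes from $\{U\le2C\}$. By \eqref{west} and (F1), the normalized $L^2$ and $L^1$ norms of $w$ on $K$ are comparable. The Cauchy-Schwarz inequality yields constants $C_1$, $c_1$ with
\begin{equation}\label{bulk}
\sigma(U\le C_1)\ge c_1.
\end{equation}

From now on $S$ is the map of Lemma \ref{Lcen}. Let $\theta\in\xi^\perp$ be a unit vector. Isotropy, Lemma \ref{Lcov} and \eqref{bulk} give
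$$1\ge\int\sd_{L_s}(\theta)^2d\sigma\ge c\sd_{L_0}(\theta)^2.$$
On the other hand, the linear functional $s+Ss+z\mapsto z\cdot\theta$ has variance $1+|S^t\theta|^2$ on $K$. By \eqref{oneD}, every event of probability at least $c_1$ carries a fixed fraction of its second moment. On $\{U\le C_1\}$, Lemmas \ref{Lcov} and \ref{Lcen} give $\E_s(z\cdot\theta)^2\le C\sd_{L_0}(\theta)^2$. Thus $1+|S^t\theta|^2\le C\sd_{L_0}(\theta)^2$. We conclude that
\begin{equation}\label{nice}
cI\le\Cov L_0\le CI,\qquad\|S\|\le C.
\end{equation}

{\it Step 2. Reflection.} The linear involution $\varphi(s+Ss+z)=s+Ss-z$ has $|\det\varphi|=1$ and $\|\varphi\|\le C$. Define
$$\Gamma(s)=2e_s(w_s)-\E_s\big[w_s(-z)-w_s(z)\big].$$
By Lemmas \ref{Lmin} and \ref{Lfib},
\begin{equation}\label{Gam}
\int\Gamma\,d\sigma=2\Delta-\frac1{V(K)}\Big(\int_{\varphi K}w-\int_Kw\Big)\le0.
\end{equation}
By \eqref{west} and \eqref{nice}, $w_s(-z)\le Cw_s(z)$. So \eqref{far} provides $M\ge C_1$, depending only on $Q$, such that
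\begin{equation}\label{pos}
\Gamma>0\quad\text{almost everywhere on }\{U>M\}.
\end{equation}

Let $U(s)\le M$. The hypotheses of Lemma \ref{LX} then hold, with $M_1$ depending only on $Q$, by \eqref{nice} and Lemmas \ref{Lcov} and \ref{Lcen}.

The interior of $K\cap\varphi K$ contains a ball $2rB^n$ with $r\asymp1$. Changing $w$ inside this ball does not change $\Gamma$. We replace $w$ by $w_*+\chi(w-w_*)$, where $w_*$ is a value of $w$ on $rS^{n-1}$, and $0\le\chi\le1$ is a fixed smooth radial function equal to $0$ on $rB^n$ and to $1$ outside $2rB^n$. Put $b=(1+|s|^2)^{1/2}$ and $\varrho=(b^2+|z|^2)^{1/2}$. Then \eqref{west} becomes
\begin{equation}\label{ws}
w_s\asymp\varrho^q,\qquad|\nabla w_s|\le C\varrho^{q-1},\qquad\|D^2w_s\|\le C\Lambda\varrho^{q-2}.
\end{equation}
Since $Tz$ and $-z$ have the same distribution, the definition \eqref{dG} gives the identity
\begin{equation}\label{key}
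\Gamma(s)=G_s(w_s)+2(e_s-d_s)(w_s)-\mathcal R(s),
\end{equation}
where
$$\mathcal R(s)=\E_s\big[w_s(Tz)-w_s(z)-\nabla w_s(z)\cdot X\big].$$
The first two terms of \eqref{key} integrate $w_s$ against positive measures of combined mass $2s\cdot\nabla U$, and $s\cdot\nabla U\ge U$ by convexity.

{\it Step 3. The remainder.} We claim that
\begin{equation}\label{goal}
\int_{\{U\le M\}}\Gamma\,d\sigma\ge c\int_{\{U\le M\}}U\,d\sigma.
\end{equation}
On the convex hull of $L_s\cup(-L_s)$ we have $b\le\varrho\le Cmb$. Taylor's formula, \eqref{ws}, \eqref{Xa} and \eqref{key} give
\begin{equation}\label{crude}
\Gamma(s)\ge cb^q\,s\cdot\nabla U-C\Lambda m^{q+4}b^{q-2}U.
\end{equation}
Under (A) we take $\Lambda=C_nq$, and \eqref{goal} follows at once. Under (B) we take $\Lambda=C\log n$ and distinguish two cases.

{\it Case 1: $m\ge\log^3n$.} For $z,z'\in\xi^\perp$ write $\ell=|z'-z|$, $\varrho=\varrho(z)$ and $\varrho'=\varrho(z')$. Then
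$$
|w_s(z')-w_s(z)-\nabla w_s(z)\cdot(z'-z)|\le C\log n\,\big(\varrho^q\Psi(\ell/\varrho)+\varrho'^q\Psi(\ell/\varrho')\big).
$$
If $\ell\le\frac12\max\{\varrho,\varrho'\}$, this follows from Taylor's formula and \eqref{ws}. Otherwise it follows by bounding the three terms separately. Put $z'=Tz$. By \eqref{inv}, the two terms on the right have the same expectation. Hence \eqref{Xb} gives, for large $n$,
$$\mathcal R(s)\le C\log n\sqrt{\frac{\log m}m}\;G_s(w_s)\le\frac12G_s(w_s).$$
Therefore $\Gamma(s)\ge\frac12G_s(w_s)\ge cU(s)$, and \eqref{goal} holds.

{\it Case 2: $m<\log^3n$.} Now $\Lambda m^{q+4}\le(\log n)^C$. There is $R=(\log n)^{C}$ such that, for $|s|>R$, the negative term in \eqref{crude} is at most half of the positive one. Thus, with $J=\int_{\{U\le M\}}s\cdot\nabla U\,d\sigma$,
\begin{equation}\label{c2}
\int_{\{U\le M\}}\Gamma\,d\sigma\ge cJ-(\log n)^{C}\int_{\{U\le M,\ |s|\le R\}}U\,d\sigma.
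\end{equation}
The measure $\sigma$ is isotropic and log-concave in dimension $k\ge n/2$. So (F2) gives $\sigma(|s|\le R)\le e^{-n}$ for large $n$.

Let $f(r)=\sigma(U>r)$ and $U_M=\min\{U,M\}$. For $t>1$, convexity of $U$ and (F5), applied to the sets $\{U\le r\}$, give
\begin{align*}
\Big(1-\frac1t\Big)\int_{\{U(s/t)\le M\}}s\cdot\nabla U\,d\sigma&\ge\int\big(U_M(s)-U_M(s/t)\big)\,d\sigma\\
&\ge\int_0^M\big(f-f^{(t+1)/2}\big)\,dr.
\end{align*}
The function $s\cdot\nabla U=e_s(1)$ is $\sigma$-integrable. Letting $t\downarrow1$, we obtain $J\ge\frac12\int_0^Mf\log(1/f)\,dr$. Also
$$J\ge\int_{\{U\le M\}}U\,d\sigma=\int_0^M\big(f-f(M)\big)\,dr.$$
By \eqref{bulk}, $f(M)\le1-c_1$. Hence, on $[0,M]$,
$$\min\{f,e^{-n}\}\le\frac Cn\Big(f\log\frac1f+f-f(M)\Big).$$
Here the logarithmic term suffices when $f\le1-c_1/2$, and the difference $f-f(M)$ suffices otherwise. The last integral in \eqref{c2} is therefore at most $\int_0^M\min\{f,e^{-n}\}\,dr\le CJ/n$. For large $n$ this proves \eqref{goal}.

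{\it Step 4. Conclusion.} By \eqref{Gam}, \eqref{pos} and \eqref{goal}, the continuous function $U$ vanishes on $D$. The equality case of the Brunn-Minkowski inequality, applied to $\frac12(L_s-L_s)\subset L_0$, shows that $L_s$ is a translate of $L_0$. By \eqref{cen} its centroid is the origin, so $L_s=L_0$. Hence
$$K=(K\cap\xi^\perp)+\{s+Ss:s\in\overline D\},$$
as required. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
Sufficiency is Theorem \ref{T2}, and Theorem \ref{T3} gives \eqref{scc}. If equality holds for $\xi$, then $K$ is the sum of convex sets lying in $\xi^\perp$ and in a complementary subspace $\zeta$. Almost every outer normal of such a sum lies in $\xi\cup\zeta^\perp$, and $\zeta^\perp$ is complementary to $\xi$. By \eqref{bdry}, the measure $\Ip(K,\cdot)$ is concentrated on $\xi\cup\zeta^\perp$. \qed

\end{document}
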